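\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof for the third critical field]{A short proof of the Fournais-Helffer theorem on the third critical field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fournais and Helffer determined the third critical field of a smooth, simply-connected, planar superconductor up to an error $\Oh(\kappa^{-1/2})$, and showed that its local and global definitions agree for large $\kappa$. We give a short proof of these results, which treats the disc and all other domains together. The spectral asymptotics come from a stability inequality on the half-line, with no partition of unity. Monotonicity of the lowest eigenvalue comes from Bloch's bound on persistent currents and the isoperimetric inequality. The same estimates also give the localization of minimizers near the points of maximal curvature.
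\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup and results}~\\
When a strong magnetic field applied to a Type II superconductor is lowered, superconductivity first returns at the boundary. The field $H_{C_3}$ at which this happens was studied by Bernoff-Sternberg~\cite{BeSt}, Lu-Pan~\cite{LuPa} and Helffer-Pan~\cite{HePa}. Fournais and Helffer~\cite{FH} sharpened its asymptotics and identified it with the threshold of a linear problem. The purpose of this paper is to prove their results by a shorter route.

Throughout, $\Omega\subset\R^2$ is a bounded, simply-connected domain with smooth boundary and interior unit normal $\nu$. For $\kappa,H>0$, and with $p_{\vec A}=-i\nabla-\vec A$, consider the Ginzburg-Landau energy
\begin{equation}
\E_{\kappa,H}[\psi,\vec A]=\int_\Omega\Big\{|p_{\kappa H\vec A}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4+\kappa^2H^2|\curl\vec A-1|^2\Big\}\,dx\;.
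\end{equation}
Here $\psi\in W^{1,2}(\Omega;{\mathbb C})$, and $\vec A\in W^{1,2}(\Omega;\R^2)$ is taken in the gauge
\begin{equation}\label{eq:gauge}
\Div\vec A=0\ \text{ in }\Omega\;,\qquad \vec A\cdot\nu=0\ \text{ on }\partial\Omega\;.
\end{equation}
Let $\vec F$ be the potential in this gauge with $\curl\vec F=1$. The normal state $(0,\vec F)$ has energy zero, and as in \cite{LuPa} one sets
\begin{equation}
H_{C_3}(\kappa)=\inf\{H>0\;:\;(0,\vec F)\text{ minimizes }\E_{\kappa,H}\}\;.
\end{equation}

We write $s$ for arc length along $\partial\Omega$, $t$ for the distance to $\partial\Omega$, $k(s)$ for the curvature, $k_{\max}$ for its maximum, and $K=k_{\max}-k$. The pair $(s,t)$ gives coordinates on a collar $\{t\le t_0\}$. These coordinates and the universal constants $\Theta_0$, $C_1$ are described in Appendix~\ref{app}.

\begin{theorem}[{\cite[Theorem~1.1]{FH}}]\label{thm:asymp}~\\
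As $\kappa\to\infty$,
\begin{equation}
H_{C_3}(\kappa)=\frac{\kappa}{\Theta_0}+\frac{C_1}{\Theta_0^{3/2}}\,k_{\max}+\Oh(\kappa^{-1/2})\;.
\end{equation}
If $\Omega$ is a disc, the remainder is $\Oh(\kappa^{-1})$.
\end{theorem}

As a by-product we recover the description of the nucleation zone. In \cite{FH} it is stated for $\rho=o(1)$ and for a collar of width $\Oh(\kappa^{-1/4})$.

\begin{theorem}[{\cite[Theorem~1.4]{FH}}]\label{thm:nucl}~\\
There are $\alpha,C>0$ such that, if $\kappa>C$ and $\rho:=H_{C_3}(\kappa)-H\in(0,1]$, then every minimizer $(\psi,\vec A)$ of $\E_{\kappa,H}$ satisfies
\begin{equation}
\int_{\{t<t_0/2\}}e^{2\alpha\sqrt\kappa K(s)}|\psi|^2\,dx\le Ce^{C\rho\sqrt\kappa}\int_\Omega|\psi|^2\,dx\;.
\end{equation}
\end{theorem}

\subsection{The critical fields}~\\
Let $\lambda_1(B)$ be the lowest eigenvalue of the magnetic Neumann Laplacian, whose quadratic form is
\begin{equation}
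q_B[u]=\int_\Omega|p_{B\vec F}u|^2\,dx\;,\qquad u\in W^{1,2}(\Omega)\;.
\end{equation}
The normal state is linearly stable when $\lambda_1(\kappa H)\ge\kappa^2$. Besides $H_{C_3}$, three other fields are introduced in \cite{FH}:
\begin{align*}
\overline{H}_{C_3}(\kappa)&=\inf\{H>0:(0,\vec F)\text{ is the only minimizer of }\E_{\kappa,H'}\text{ for all }H'>H\}\;,\\
\underline{H}^{\rm loc}_{C_3}(\kappa)&=\inf\{H>0:\lambda_1(\kappa H)\ge\kappa^2\}\;,\\
\overline{H}^{\rm loc}_{C_3}(\kappa)&=\inf\{H>0:\lambda_1(\kappa H')\ge\kappa^2\text{ for all }H'>H\}\;.
\end{align*}

\begin{theorem}[\cite{FH,FHdia}]\label{thm:equal}~\\
For all sufficiently large $\kappa$, the equation $\lambda_1(\kappa H)=\kappa^2$ has exactly one positive solution $H_*(\kappa)$. The normal state is not a minimizer of $\E_{\kappa,H}$ if $H<H_*(\kappa)$, and it is the only minimizer if $H\ge H_*(\kappa)$. In particular,
\begin{equation}
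H_{C_3}(\kappa)=\overline{H}_{C_3}(\kappa)=\underline{H}^{\rm loc}_{C_3}(\kappa)=\overline{H}^{\rm loc}_{C_3}(\kappa)=H_*(\kappa)\;.
\end{equation}
\end{theorem}

\begin{remark}~\\
Theorem~\ref{thm:equal} contains Theorems~1.7 and~1.11 of \cite{FH}. The second of these assumes that $\Omega$ is a disc or that the maxima of $k$ are non-degenerate, an assumption removed in \cite{FHdia}. By Theorem~\ref{thm:equal}, finer expansions of $\lambda_1$ for special domains, such as that of \cite{FHacc}, carry over to $H_{C_3}$. We neither use nor reprove those expansions.
\end{remark}

\subsection{Discussion of earlier proofs}~\\
The proofs of \cite{FH} were shortened in \cite{FHdia,BoFo,FH3d}; see also the book \cite{FHbook}. The simplest route known to us combines these works. It has three steps, which we compare with ours.

\smallskip
\noindent{\it Spectral asymptotics.} The lower bounds on $\lambda_1(B)$ in Helffer-Morame~\cite{HeMo} and in \cite{FH} cut the boundary into short arcs and freeze the curvature on each arc. To reach the remainder needed for Theorem~\ref{thm:asymp}, \cite{FH} uses both a previous bound of this kind and the analysis of the disc by Bauman-Phillips-Tang~\cite{BPT}. We expand the quadratic form once, on the whole collar, and control the curvature term by a one-dimensional inequality (Lemma~\ref{lem:stab}). The resulting two-sided estimate gives the upper and the lower bound, the latter with error $\Oh(1)$ for every domain. Projection onto the half-line ground state is a familiar idea, carried much further by operator methods in \cite{FHacc,FLRV}. Our trial states are of the type used in \cite{BeSt,HeMo}.

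\smallskip
\noindent{\it Monotonicity of $\lambda_1$.} The known proof has two cases. If $\Omega$ is not a disc, \cite{FHdia} uses tangential Agmon estimates to find an arc which the ground state avoids, and removes the flux by a change of gauge away from that arc. For the disc, \cite{FH} derives a three-term expansion by second order perturbation theory. L\'ena and Sundqvist~\cite{LeSu} have since proved monotonicity in the disc for all $B>0$, using Kummer functions and the crossings of the angular momentum branches.

We need no case distinction and no tangential localization. The flux enters the derivative of $\lambda_1$ only through the net current along the boundary. Bloch's variational argument (see Bohm~\cite{Bohm}, or \cite{Wat} for a recent account) bounds this current. It shows that the derivative is at least
\begin{equation}\label{eq:idea}
\Theta_0-\frac{2\pi|\Omega|}{|\partial\Omega|^2}-o(1)\;\ge\;\Theta_0-\frac12-o(1)\;,
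\end{equation}
and $\Theta_0>\frac12$. This is the main new point; we are not aware of an earlier use of Bloch's argument with the isoperimetric inequality in this problem.

\smallskip
\noindent{\it Reduction to the linear problem.} Here we keep the mechanism of \cite[Section~7]{FH}: concentration at the boundary lets the quartic term absorb the induced field. We also use the idea of \cite{BoFo,FH3d} that a weak form of concentration is enough. Our version applies to any configuration of non-positive energy. Hence the proofs of Theorems~\ref{thm:asymp} and~\ref{thm:equal} need neither the Ginzburg-Landau equations, nor the maximum principle, nor an a priori bound on $H_{C_3}$.

\smallskip
Apart from textbook analysis, we take from the literature only the classical properties of the half-line operator listed in Appendix~\ref{app:model}. Theorems~\ref{thm:asymp} and~\ref{thm:equal} are proved in Sections~\ref{sec:loc}--\ref{sec:proofs}. Section~\ref{sec:tang} is needed only for Theorem~\ref{thm:nucl}.

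We write $\|\cdot\|$ for $L^2$-norms, $L=|\partial\Omega|$, $\T=\R/L{\mathbb Z}$ and $\eps=B^{-1/2}$. Constants $C$ depend only on $\Omega$, and estimates are for large $B$. We fix $\beta>0$ and $\theta$ with
\begin{equation}
\Theta_0+\beta^2<\theta<1\;.
\end{equation}
We also fix a smooth cut-off $\chi=\chi(t)$ with values in $[0,1]$, equal to $1$ on $\{t\le t_0/2\}$ and supported in $\{t<t_0\}$.

\section{Localization}\label{sec:loc}

\subsection{The normal direction}~\\
One lemma serves both the linear and the non-linear problem.

\begin{lemma}\label{lem:conc}~\\
Let $\vec A\in W^{1,2}(\Omega;\R^2)$ and $b=B(\curl\vec A-1)$. If $w\in W^{1,2}(\Omega)$ satisfies
\[
\|p_{B\vec A}w\|^2+\int_\Omega|b|\,|w|^2\,dx\le\theta B\|w\|^2\;,
\]
then $(1-\theta)\|w\|\le4\|w\|_{L^2(\{t<\eps\})}$.
\end{lemma}

\begin{proof}~\\
Write $p_{B\vec A}=(p_1,p_2)$. For $z\in W^{1,2}_0(\Omega)$, integration by parts gives
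\[
\|p_{B\vec A}z\|^2-\int_\Omega(B+b)|z|^2\,dx=\|(p_1+ip_2)z\|^2\ge0\;.
\]
Take $z=\min(1,t/\eps)\,w$ and put $m=\|w\|_{L^2(\{t<\eps\})}$. Then
\[
B(\|w\|^2-m^2)-\int_\Omega|b|\,|w|^2\,dx\le\big(\|p_{B\vec A}w\|+\sqrt B\,m\big)^2\;.
\]
By the hypothesis, $(1-\theta)\|w\|^2\le2m\|w\|+2m^2\le4m\|w\|$.
\end{proof}

Call $u\in W^{1,2}(\Omega)$ a {\it boundary state} if $w=e^{\beta t/\eps}u$ satisfies $q_B[w]\le\theta B\|w\|^2$. In that case Lemma~\ref{lem:conc}, with $\vec A=\vec F$, gives $\|w\|\le C\|u\|$. Moreover $e^{\beta t/\eps}|p_{B\vec F}u|\le|p_{B\vec F}w|+\beta\eps^{-1}|w|$. So boundary states satisfy the usual Agmon estimate (compare \cite{HeMo}),
\begin{equation}\label{eq:agmon}
\int_\Omega e^{2\beta t/\eps}\big(|u|^2+\eps^2|p_{B\vec F}u|^2\big)\,dx\le C\|u\|^2\;.
\end{equation}
To recognize boundary states we use the identity, valid for real Lipschitz $\Phi$,
\begin{equation}\label{eq:weight}
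\|p_{B\vec A}(e^\Phi u)\|^2=\Re\langle p_{B\vec A}u\,|\,p_{B\vec A}(e^{2\Phi}u)\rangle+\|e^\Phi u\nabla\Phi\|^2\;.
\end{equation}
With $\Phi=\beta t/\eps$, it shows that the ground states of $q_B$ are boundary states as soon as $\lambda_1(B)\le(\theta-\beta^2)B$.

\subsection{Energy estimates}~\\
Let $u\in W^{1,2}(\Omega)$ be supported in $\{t<t_0\}$. With $\varphi$ and $\gamma_0$ as in \eqref{eq:F}, define the {\it rescaling} $v$ of $u$, a function of $(s,\tau)\in\T\times\R_+$, and the operator $P$ by
\[
u=\eps^{-1/2}e^{iB\varphi}\,v(s,t/\eps)\;,\qquad P=-i\eps\partial_s-\gamma_0/\eps+\tau\;.
\]
We extend $v$ by zero to $\tau\ge t_0/\eps$. With $g=1-\eps k\tau$, we have $dx=\eps g\,ds\,d\tau$ and
\begin{equation}\label{eq:pu}
\eps\,p_{B\vec F}u=\eps^{-1/2}e^{iB\varphi}\Big\{g^{-1}\big(Pv-\tfrac12\eps k\tau^2v\big)\,\gamma'-i(\partial_\tau v)\,\nu\Big\}\;.
\end{equation}
Norms of functions of $(s,\tau)$ are taken with respect to $ds\,d\tau$. Put
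\begin{gather*}
V=(v,\partial_\tau v,Pv)\;,\qquad N[v]=\|(1+\tau)^2V\|\;,\\
Q[v]=\|\partial_\tau v\|^2+\|Pv\|^2-\Theta_0\|v\|^2\;.
\end{gather*}
With $u_0$ and $y=\tau+\xi_0$ as in Appendix~\ref{app:model}, put also
\[
U=(u_0,u_0',yu_0)\;,\qquad f(s)=\int_0^\infty v(s,\tau)u_0(\tau)\,d\tau\;.
\]
The excess energy $Q[v]$ controls the distance from $V$ to the product $fU$.

\begin{lemma}[Stability]\label{lem:stab}~\\
We have
\begin{equation}\label{eq:stab}
\|V-fU\|^2\le C\,Q[v]\;.
\end{equation}
Consequently, if $W=W_{s,\tau}$ is a Hermitian form on ${\mathbb C}^3$ whose coefficients are $\Oh((1+\tau)^2)$, then
\begin{equation}\label{eq:replace}
\iint W(V)\,ds\,d\tau=\iint|f|^2\,W(U)\,ds\,d\tau+\Oh\big(N[v]\,Q[v]^{1/2}\big)\;.
\end{equation}
\end{lemma}

\begin{proof}~\\
Expand $v$ in a Fourier series in $s$. On each mode, $P$ is multiplication by $y+\delta$ for some $\delta\in\R$. Let $w(\tau)$ be the corresponding coefficient, $c=\int wu_0\,d\tau$, and
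\[
e=e_\delta[w]:=\|w'\|^2+\|(y+\delta)w\|^2-\Theta_0\|w\|^2\;.
\]
By Parseval's formula, \eqref{eq:stab} follows if, uniformly in $\delta$,
\begin{equation}\label{eq:mode}
\|(w,w',(y+\delta)w)-cU\|^2\le Ce\;.
\end{equation}
By \eqref{eq:band}, $\min(1,\delta^2)\|w\|^2\le Ce$. If $|\delta|\ge1$, each of the two vectors in \eqref{eq:mode} therefore has squared norm at most $Ce$, and we are done.

Suppose $|\delta|<1$, so that $|\delta|\,\|w\|\le C\sqrt e$. Let $z=w-cu_0$ and $R=\|(z,z',yz)\|$. Since $z\perp u_0$ and $\Theta_0$ is a simple, isolated eigenvalue,
\[
R^2=e_0[z]+(1+\Theta_0)\|z\|^2\le Ce_0[z]=Ce_0[w]\;.
\]
Since $\int yu_0^2\,d\tau=0$, we have $\int y|w|^2\,d\tau=\Re\int yz\,\overline{(w+cu_0)}\,d\tau$, which is at most $2R\|w\|$ in absolute value. Hence
\[
e_0[w]\le e+4|\delta|\,\|w\|R\le e+C\sqrt e\,R\;.
\]
It follows that $R^2\le Ce$. The difference in \eqref{eq:mode} is $(z,z',yz+\delta w)$, so \eqref{eq:mode} holds.

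For \eqref{eq:replace}, integrate $|W(V)-W(fU)|\le C(1+\tau)^2(|V|+|fU|)\,|V-fU|$, using the Cauchy-Schwarz inequality and $\|f\|\le\|v\|\le N[v]$.
\end{proof}

From now on we write
\begin{equation}
\Lambda(B)=\Theta_0B-C_1k_{\max}\sqrt B\;.
\end{equation}

\begin{prop}\label{prop:energy}~\\
If $u\in W^{1,2}(\Omega)$ is supported in $\{t<t_0\}$ and $v$ is its rescaling, then
\begin{equation}\label{eq:energy}
\Big|\,q_B[u]-\int_\Omega\big(\Lambda(B)+C_1\sqrt B\,K\big)|u|^2\,dx-BQ[v]\,\Big|\le\tfrac12BQ[v]+CN[v]^2\;.
\end{equation}
\end{prop}

\begin{proof}~\\
By \eqref{eq:pu}, the first two terms on the left together equal
\[
B\iint\Big\{g^{-1}\big|Pv-\tfrac12\eps k\tau^2v\big|^2+g|\partial_\tau v|^2-(\Theta_0-\eps C_1k)\,g|v|^2\Big\}\,ds\,d\tau\;.
\]
On the support of $v$ we have $g\ge\frac12$ and $g^{-1}=1+\eps k\tau+\Oh(\eps^2\tau^2)$. So this expression is
\[
BQ[v]+\sqrt B\iint k(s)\,W(V)\,ds\,d\tau+\Oh(N[v]^2)\;,
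\]
where
\[
W(V)=\tau|Pv|^2-\tau^2\Re(\overline v\,Pv)-\tau|\partial_\tau v|^2+(\Theta_0\tau+C_1)|v|^2\;.
\]
Identity \eqref{eq:C1} says that $\int_0^\infty W(U)\,d\tau=0$. By \eqref{eq:replace}, applied to $kW$, the middle term is therefore bounded in absolute value by
\[
CN[v]\sqrt{BQ[v]}\le\tfrac12BQ[v]+\tfrac12C^2N[v]^2\;.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:lower}~\\
Let $u$ be a boundary state and $v$ the rescaling of $\chi u$. Then $N[v]\le C\|u\|$ and
\begin{equation}\label{eq:lower}
q_B[u]\ge(\Lambda(B)-C)\|u\|^2+C_1\sqrt B\int_\Omega K|\chi u|^2\,dx+\tfrac12BQ[v]\;.
\end{equation}
\end{cor}

\begin{proof}~\\
By \eqref{eq:pu}, $|V|^2\le C\eps(1+\tau)^4(|u|^2+\eps^2|p_{B\vec F}u|^2)$, so \eqref{eq:agmon} bounds $N[v]$. Also by \eqref{eq:agmon}, replacing $u$ by $\chi u$ changes $q_B[u]$ and $\|u\|^2$ by $\Oh(B^{-\infty})\|u\|^2$. Now apply \eqref{eq:energy} to $\chi u$.
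\end{proof}

\begin{theorem}\label{thm:lambda}~\\
For large $B$,
\begin{equation}\label{eq:lambda}
-C\le\lambda_1(B)-\Lambda(B)\le CB^{1/4}\;.
\end{equation}
If $\Omega$ is a disc, $B^{1/4}$ can be replaced by $1$.
\end{theorem}

\begin{proof}~\\
Choose $\omega\in\frac{2\pi}{L}{\mathbb Z}$ such that $\eps\omega-\gamma_0/\eps=\xi_0+\eps d$ with $|d|\le\pi/L$. Let $u$ be the function with rescaling
\[
v=e^{i\omega s}\phi(s)\,\chi(\eps\tau)\,u_0(\tau)\;,
\]
where $\phi$ is real and smooth, $\|\phi\|=1$ and $\|\phi'\|\le CB^{1/8}$. Then
\[
Pv=e^{i\omega s}\big((y+\eps d)\phi-i\eps\phi'\big)\chi(\eps\tau)u_0\;.
\]
Since $u_0$ decays rapidly and $\int yu_0^2\,d\tau=0$, we get $BQ[v]=d^2+\|\phi'\|^2+o(1)$. Also $N[v]\le C$ and $\|u\|\ge\frac12$. Thus \eqref{eq:energy} gives
\[
\lambda_1(B)-\Lambda(B)\le C+C\int_\T\big(\phi'^2+\sqrt B\,K\phi^2\big)\,ds\;.
\]
For a disc, $K=0$ and we take $\phi$ constant. In general, $K(s)\le C(s-s_0)^2$ near a point $s_0$ of maximal curvature. We take for $\phi$ a fixed bump function, scaled to width $B^{-1/8}$ around $s_0$, and the integral is $\Oh(B^{1/4})$.

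This proves the upper bounds. They imply that ground states are boundary states for large $B$, so the lower bound follows from \eqref{eq:lower}.
\end{proof}

\section{Diamagnetism}\label{sec:dia}

\begin{theorem}\label{thm:mono}~\\
There is $B_0$ such that $\lambda_1$ is strictly increasing on $[B_0,\infty)$.
\end{theorem}

\begin{proof}~\\
Let $u$ be any normalized ground state of $q_B$ and let $v$ be the rescaling of $\chi u$. By Corollary~\ref{cor:lower} and Theorem~\ref{thm:lambda}, $N[v]\le C$ and $Q[v]\to0$ as $B\to\infty$. By \eqref{eq:agmon}, $\|v\|\to1$, and then $\|f\|\to1$ by \eqref{eq:stab}.

For $w\in W^{1,2}(\Omega)$ and a bounded real vector field $\vec X$,
\begin{equation}\label{eq:square}
\|(p_{B\vec F}+\vec X)w\|^2=q_B[w]+2\int_\Omega\vec X\cdot\Re(\overline w\,p_{B\vec F}w)\,dx+\|\vec Xw\|^2\;.
\end{equation}
Let $\vec J=\Re(\overline u\,p_{B\vec F}u)$ be the current of $u$. The current of $\chi u$ is then $\chi^2\vec J$.

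\smallskip
\noindent{\bf Step 1. The net current.}
Put $I=\int_\Omega\chi^2\,\nabla s\cdot\vec J\,dx$ and $\sigma=2\pi/L$. The functions $e^{\pm i\sigma s}\chi u$ are single-valued, so they are admissible trial states. By \eqref{eq:square} with $\vec X=\pm\sigma\nabla s$,
\[
0\le\big(q_B[\chi u]-\lambda_1(B)\|\chi u\|^2\big)\pm2\sigma I+\sigma^2\|\chi u\nabla s\|^2\;.
\]
By \eqref{eq:agmon} and $|\nabla s|=1+\Oh(t)$, the first term tends to $0$ and the last to $\sigma^2$. This gives Bloch's bound
\begin{equation}\label{eq:bloch}
2|I|\le\frac{2\pi}{L}+o(1)\;.
\end{equation}

\smallskip
\noindent{\bf Step 2. The derivative in $B$.}
The function $\eta\mapsto q_B[e^{i\eta\chi^2\varphi}u]$ is minimal at $\eta=0$, so \eqref{eq:square} gives $\int_\Omega\nabla(\chi^2\varphi)\cdot\vec J\,dx=0$. By \eqref{eq:F}, the fixed vector field
\[
\vec F-\nabla(\chi^2\varphi)-\chi^2\big(\gamma_0-t+\tfrac12kt^2\big)\nabla s
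\]
vanishes on $\{t<t_0/2\}$. By \eqref{eq:agmon}, its integral against $\vec J$ tends to $0$. Therefore
\[
S:=-2\int_\Omega\vec F\cdot\vec J\,dx=-2\gamma_0I+2\int_\Omega\chi^2\big(t-\tfrac12kt^2\big)\nabla s\cdot\vec J\,dx+o(1)\;.
\]
By \eqref{eq:pu}, the last integral equals
\begin{multline*}
\iint g^{-1}\big(\tau-\tfrac12\eps k\tau^2\big)\Big(\Re(\overline v\,Pv)-\tfrac12\eps k\tau^2|v|^2\Big)\,ds\,d\tau\\
=\iint\tau\,\Re(\overline v\,Pv)\,ds\,d\tau+\Oh(\eps N[v]^2)\;.
\end{multline*}
By \eqref{eq:replace} and \eqref{eq:moments}, this tends to $\int_0^\infty\tau yu_0^2\,d\tau=\Theta_0/2$. We now use $\gamma_0=|\Omega|/L$, the bound \eqref{eq:bloch}, and the isoperimetric inequality $4\pi|\Omega|\le L^2$:
\begin{equation}
S\ge\Theta_0-\frac{2\pi|\Omega|}{L^2}-o(1)\ge\Theta_0-\frac12-o(1)\;.
\end{equation}
By \eqref{eq:half}, there is $B_0$ such that $S>0$ for all $B\ge B_0$.

\smallskip
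\noindent{\bf Step 3. Conclusion.}
For $B\ge B_0$ and all small $\eta>0$, \eqref{eq:square} with $\vec X=\eta\vec F$ gives
\[
\lambda_1(B-\eta)\le q_{B-\eta}[u]=\lambda_1(B)-\eta S+\eta^2\|\vec Fu\|^2<\lambda_1(B)\;.
\]
The function $\lambda_1$ is continuous, since $\sqrt{\lambda_1}$ is Lipschitz with constant $\|\vec F\|_\infty$. On any interval $[B',B'']\subset[B_0,\infty)$ it therefore has a minimum, which can be attained only at $B'$. Hence $\lambda_1(B')<\lambda_1(B'')$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:asymp} and Theorem~\ref{thm:equal}}\label{sec:proofs}

Given a configuration $(\psi,\vec A)$, put
\[
B=\kappa H\;,\qquad\vec a=B(\vec A-\vec F)\;,\qquad b=\curl\vec a\;,\qquad D=\frac{\kappa^2}{2}\|\psi\|_4^4+\|b\|^2\;.
\]
Since $\Omega$ is simply-connected, \eqref{eq:gauge} implies $\vec a=(-\partial_2h,\partial_1h)$, where $\Delta h=b$ and $h=0$ on $\partial\Omega$. The $W^{2,2}$-estimate for this Dirichlet problem and Sobolev's inequality give the first of the two bounds
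\begin{equation}\label{eq:basic}
\|\vec a\|_4\le C\|b\|\;,\qquad\kappa\,\|b\|\,\|\psi\|_4^2\le D\;.
\end{equation}
The second follows from the arithmetic-geometric mean inequality.

\begin{prop}\label{prop:nonlin}~\\
If $\kappa$ is sufficiently large, $\kappa^2\le\theta B$ and $\E_{\kappa,H}[\psi,\vec A]\le0$, then
\begin{equation}\label{eq:nonlin}
\|\psi\|\le C\kappa^{-1/4}\|\psi\|_4\;,\qquad D\le4\kappa\big(\kappa-\sqrt{\lambda_1(B)}\,\big)\|\psi\|^2\;.
\end{equation}
\end{prop}

\begin{proof}~\\
With $X=\|p_{B\vec A}\psi\|$, the assumption on the energy reads
\[
X^2+D\le\kappa^2\|\psi\|^2\;.
\]
By \eqref{eq:basic}, $\int_\Omega|b|\,|\psi|^2\,dx\le D$ when $\kappa\ge1$, so Lemma~\ref{lem:conc} applies to $\psi$. The strip $\{t<\eps\}$ has area at most $C/\kappa$, and H\"older's inequality gives the first estimate.

By the triangle inequality, $X\ge\sqrt{\lambda_1(B)}\,\|\psi\|-\|\vec a\|_4\|\psi\|_4$. Hence
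\begin{align*}
D\le\kappa^2\|\psi\|^2-X^2&\le2\kappa\|\psi\|\,\big(\kappa\|\psi\|-X\big)\\
&\le2\kappa\big(\kappa-\sqrt{\lambda_1(B)}\,\big)\|\psi\|^2+2\kappa\|\psi\|\,\|\vec a\|_4\|\psi\|_4\;.
\end{align*}
By the first estimate and \eqref{eq:basic}, the last term is at most $C\kappa^{-1/4}D\le D/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]~\\
By Theorems~\ref{thm:lambda} and~\ref{thm:mono}, we may choose $B_0$ so that, on $[B_0,\infty)$, $\lambda_1$ increases strictly to infinity and $\lambda_1(B)\le\theta B$. Let $\kappa$ be as large as Proposition~\ref{prop:nonlin} requires, with $\kappa^2>\max_{[0,B_0]}\lambda_1$. Then $\lambda_1(B)=\kappa^2$ has a unique positive solution $B_*=\kappa H_*$, and $B_*>B_0$.

If $B<B_*$, then $\lambda_1(B)<\kappa^2$. For a normalized ground state $u$ and small $\eta>0$,
\[
\E_{\kappa,H}[\eta u,\vec F]=\eta^2(\lambda_1(B)-\kappa^2)+\tfrac12\kappa^2\eta^4\|u\|_4^4<0\;.
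\]
So the normal state is not a minimizer.

If $B\ge B_*$, then $\kappa^2\le\lambda_1(B)\le\theta B$. By \eqref{eq:nonlin}, any configuration of non-positive energy has $D=0$, and so equals $(0,\vec F)$. Thus the normal state is the only minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]~\\
We have $H_{C_3}(\kappa)=B_*/\kappa$, and $B_*\to\infty$ with $\kappa$. By Theorem~\ref{thm:lambda},
\[
\Theta_0B_*=\kappa^2+C_1k_{\max}\sqrt{B_*}+\Oh(B_*^{1/4})\;.
\]
This first gives $\sqrt{B_*}=\kappa/\sqrt{\Theta_0}+\Oh(1)$, and then
\[
\Theta_0B_*=\kappa^2+C_1k_{\max}\,\kappa/\sqrt{\Theta_0}+\Oh(\sqrt\kappa)\;.
\]
For a disc, both displayed remainders are $\Oh(1)$. Divide by $\Theta_0\kappa$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nucl}}\label{sec:tang}

We keep the notation of Section~\ref{sec:proofs} and put $r=\rho+\kappa^{-1/2}\le2$. Since $B=B_*-\kappa\rho$, we have $\kappa^2/B\to\Theta_0$, and Theorem~\ref{thm:lambda} gives
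\begin{equation}\label{eq:gap}
\kappa^2-\Lambda(B)\le C\kappa r\;,\qquad0<\kappa^2-\lambda_1(B)\le C\kappa r\;.
\end{equation}
A minimizer has non-positive energy, so \eqref{eq:nonlin} yields
\[
D\le C\kappa r\|\psi\|^2\le C\sqrt\kappa\,r\|\psi\|_4^2\le Cr\kappa^{-1/2}\sqrt D\;.
\]
Hence $\|\vec a\|_4\le C\sqrt D\le Cr\kappa^{-1/2}$.

Let $\Phi$ be real and Lipschitz with $|\nabla\Phi|\le\sqrt B$, and let $w=e^\Phi\psi$. The derivative of the energy in the direction $(e^{2\Phi}\psi,0)$ vanishes. Together with \eqref{eq:weight}, this gives
\[
\|p_{B\vec A}w\|^2\le\int_\Omega(\kappa^2+|\nabla\Phi|^2)|w|^2\,dx\le C\kappa^2\|w\|^2\;.
\]
By the Gagliardo-Nirenberg inequality for $|w|$ and the diamagnetic inequality,
\[
\|w\|_4^2\le C\|w\|\,\big(\|p_{B\vec A}w\|+\|w\|\big)\le C\kappa\|w\|^2\;.
\]
So $\|\vec aw\|\le Cr\|w\|$, and by \eqref{eq:gap},
\begin{equation}\label{eq:sub}
q_B[w]\le\big(\|p_{B\vec A}w\|+\|\vec aw\|\big)^2\le\int_\Omega\big(\Lambda(B)+C\kappa r+|\nabla\Phi|^2\big)|w|^2\,dx\;.
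\end{equation}

We now use the tangential weight of \cite{FH}. Let $\Phi_0=\alpha\sqrt\kappa\,\chi(t)K(s)$ and $u=e^{\Phi_0}\psi$, with $0<\alpha\le1$. The constants $C$ below do not depend on $\alpha$. Since $|\nabla\Phi_0|\le C\sqrt\kappa$, \eqref{eq:sub} with $\Phi=\Phi_0+\beta t/\eps$ shows that $u$ is a boundary state for large $\kappa$. Comparing \eqref{eq:lower} with \eqref{eq:sub} for $\Phi=\Phi_0$, we get
\[
C_1\sqrt B\int_\Omega K|\chi u|^2\,dx\le\int_\Omega\big(C\kappa r+|\nabla\Phi_0|^2\big)|u|^2\,dx\;.
\]
As $K\ge0$, Taylor's formula gives $K'^2\le2\|K''\|_\infty K$. Therefore
\[
|\nabla\Phi_0|^2\le C\alpha^2\kappa K\chi^2+C\kappa|\nabla\chi|^2\;.
\]
We fix $\alpha$ so small that the first term can be absorbed on the left. By \eqref{eq:agmon}, the second contributes $\Oh(\kappa^{-\infty})\|u\|^2$, and $\|u\|\le2\|\chi u\|$. Thus, for a constant $M$,
\[
\int_\Omega K|\chi u|^2\,dx\le Mr\|\chi u\|^2\;.
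\]
So at least half of the mass of $|\chi u|^2$ lies in $\{K\le2Mr\}$. On that set $\Phi_0\le2M(1+\rho\sqrt\kappa)$, whence
\[
\|\chi u\|^2\le2e^{4M(1+\rho\sqrt\kappa)}\|\psi\|^2\;.
\]
Since $\chi=1$ on $\{t<t_0/2\}$, this proves Theorem~\ref{thm:nucl}. \qed

\appendix

\section{Boundary coordinates and the model operator}\label{app}

\subsection{The coordinates}~\\
Let $\gamma:\T\to\partial\Omega$ be the counter-clockwise parametrization by arc length, so that $\gamma''=k\nu$. Fix $t_0$ so small that $x=\gamma(s)+t\nu(s)$ defines smooth coordinates for $0\le t\le t_0$, with $t=\dist(x,\partial\Omega)$ and $g:=1-tk(s)\in[\frac12,\frac32]$. Then
\[
dx_1\wedge dx_2=g\,ds\wedge dt\;,\qquad\nabla s=g^{-1}\gamma'\;,\qquad\nabla t=\nu\;.
\]
Put $\gamma_0=|\Omega|/L$. The one-form $(\gamma_0-t+\frac12kt^2)\,ds$ has exterior derivative $g\,ds\wedge dt$ and integral $|\Omega|$ over $\partial\Omega$. The same is true of $\vec F\cdot dx$, so the difference is exact on the collar. Thus there is a smooth, single-valued function $\varphi$ with
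\begin{equation}\label{eq:F}
\vec F=\big(\gamma_0-t+\tfrac12kt^2\big)\nabla s+\nabla\varphi\qquad\text{on }\{t\le t_0\}\;.
\end{equation}

\subsection{The model operator}\label{app:model}~\\
The operator $-\frac{d^2}{d\tau^2}+(\tau+\zeta)^2$ on $L^2(\R_+)$, with the Neumann condition at $0$, has discrete, simple spectrum. Let $\mu(\zeta)$ be its lowest eigenvalue. We use the following classical facts (Dauge-Helffer~\cite{DaHe}; see also \cite[Section~3.2]{FHbook}).
\begin{itemize}
\item The function $\mu$ is smooth. There is $\xi_0<0$ such that $\mu$ is strictly decreasing on $(-\infty,\xi_0]$ and strictly increasing on $[\xi_0,\infty)$, and $\mu''(\xi_0)>0$.
\item The minimum $\Theta_0:=\mu(\xi_0)$ satisfies $\Theta_0=\xi_0^2<1$.
\item The positive normalized ground state $u_0$ for $\zeta=\xi_0$ decays rapidly, as do its derivatives.
\end{itemize}
One defines $C_1=u_0(0)^2/3$, which is positive. The first fact implies
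\begin{equation}\label{eq:band}
\mu(\xi_0+\delta)-\Theta_0\ge C^{-1}\min(1,\delta^2)\qquad\text{for all }\delta\in\R\;.
\end{equation}

The remaining formulas are also known (the moments go back to \cite{BeSt}), and we include their short proofs. Let $y=\tau+\xi_0$ and $M_n=\int_0^\infty y^nu_0^2\,d\tau$. From $u_0''=(y^2-\Theta_0)u_0$, the function $w=u_0^2$ satisfies
\[
w'''=4(y^2-\Theta_0)w'+4yw\;.
\]
At $\tau=0$, the functions $w'$, $w''$ and $y^2-\Theta_0$ all vanish. Multiplying by a polynomial $\phi$ of degree at most two and integrating by parts, we get
\[
4\int_0^\infty\big((y^2-\Theta_0)\phi'+y\phi\big)w\,d\tau=\phi''\,w(0)\;.
\]
The choices $\phi=1,y,y^2$ give
\begin{equation}\label{eq:moments}
M_1=0\;,\qquad M_2=\Theta_0/2\;,\qquad M_3=C_1/2\;.
\end{equation}

Multiplying the equation for $u_0$ by $\tau u_0$ and integrating gives
\[
\int_0^\infty\tau u_0'^2\,d\tau=\tfrac32C_1-\int_0^\infty\tau(y^2-\Theta_0)u_0^2\,d\tau\;.
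\]
Since $2\tau y^2-\tau^2y=y^3-\Theta_0y$, it follows that
\begin{multline}\label{eq:C1}
\int_0^\infty\Big\{\big(\tau y^2-\tau^2y+\Theta_0\tau+C_1\big)u_0^2-\tau u_0'^2\Big\}\,d\tau\\
=M_3-\Theta_0M_1-\tfrac12C_1=0\;.
\end{multline}

Finally, \eqref{eq:moments} gives $\|u_0'\|^2=\Theta_0-M_2=\Theta_0/2$ and $\|\tau u_0\|^2=M_2+\xi_0^2=3\Theta_0/2$. Hence $1=-2\int_0^\infty\tau u_0u_0'\,d\tau\le2\|\tau u_0\|\,\|u_0'\|=\sqrt3\,\Theta_0$, that is,
\begin{equation}\label{eq:half}
\Theta_0\ge\frac1{\sqrt3}>\frac12\;.
\end{equation}

\end{document}
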